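\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cX}{{\cal X}}
\newcommand{\opt}{{\rm opt}}

\title{A Short Proof of the Min-Max Theorem\\ for Making Bipartite Graphs DM-irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Iwata, Kato, and Yamaguchi gave a min-max formula for the number of edges that must be added to a bipartite graph so that its Dulmage--Mendelsohn decomposition has only one component.
They proved the balanced case in two ways: from the Frank--Jord\'an theorem on covering supermodular functions, and by analyzing an algorithm that searches for a special maximum matching.

We give a short proof that uses nothing beyond the submodularity of the neighborhood function and alternating paths.
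We first decide greedily, for each side separately, how many new edges each vertex may receive.
Any maximum matching that covers the vertices receiving none then extends to an optimal solution.
The proof covers balanced and unbalanced graphs, includes the Eswaran--Tarjan theorem, and yields an ${\rm O}(nm)$-time algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Dulmage--Mendelsohn (DM) decomposition \cite{DM1958} splits a bipartite graph into components that describe its maximum matchings.
When there is just one component, the graph is called {\em DM-irreducible}.
B\'erczi, Iwata, Kato, and Yamaguchi \cite{BIKY} studied the following problem.
\begin{description}
  \setlength{\itemsep}{0mm}
\item[\underline{Problem (DMI)}]
\item[Input:] A bipartite graph $G = (V^+, V^-; E)$ with $|V^+| \leq |V^-|$.
\item[Goal:] Add as few edges as possible to $G$ to obtain a DM-irreducible bipartite graph on the same two sides.
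\end{description}
Write $\opt(G)$ for the least number of edges needed, and let $V := V^+ \cup V^-$, $n := |V^-|$, and $m := |E|$.
The graph is {\em balanced} if its sides have equal size.
For balanced graphs with a perfect matching, the problem is the strong connectivity augmentation problem of Eswaran and Tarjan \cite{ET1976}.
The difficulty lies in the graphs that have no such matching.

\subsection{Summary of main results}
For a nonempty subset $X$ of one side, let $\Gamma_G(X)$ be its set of neighbors, and put
\[p(X) := |X| - |\Gamma_G(X)| + 1.\]
A {\em subpartition} of a side $U$ is a possibly empty family $\cX$ of disjoint nonempty subsets of $U$.
It is {\em proper} unless $\cX = \{U\}$, and its value is $\tau_G(\cX) := \sum_{X \in \cX} p(X)$.
We give new proofs of the following three results, which are Theorems~1.1, 1.2, and~1.4 of \cite{BIKY}.
The first is the main theorem.

\begin{theorem}\label{thm:balanced}
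  If $|V^+| = |V^-| \geq 2$, then $\opt(G)$ is the largest value of $\tau_G(\cX)$ over the proper subpartitions $\cX$ of $V^+$ and those of $V^-$.
\end{theorem}

\begin{theorem}\label{thm:unbalanced}
  If $|V^+| < |V^-|$, then $\opt(G)$ is the largest value of $\tau_G(\cX)$ over the subpartitions $\cX$ of $V^+$.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
  Problem {\rm (DMI)} can be solved in ${\rm O}(nm)$ time $($with $m$ read as $1$ if $E = \emptyset)$.
\end{theorem}

The proof of Theorem~\ref{thm:balanced} has three steps.
\begin{itemize}
  \setlength{\itemsep}{.5mm}
\item
  On each side, take a minimal vector $x$ of nonnegative integers with $x(X) \geq p(X)$ for all nonempty $X$.
  Its total is the value of a subpartition.
\item
  Take a maximum matching that covers all the zeros of $x$, and join the exposed vertices in pairs.
  After paying for these edges, $x$ has a unit left in every source and sink component of the associated directed graph.
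\item
  Spend the remaining units to make that directed graph strongly connected.
\end{itemize}
Theorem~\ref{thm:unbalanced} follows from the first two steps.
As a by-product, the balanced problem reduces to two unbalanced ones, which lowers its running time to ${\rm O}(n + m\sqrt{n}\log n)$ (Corollary~\ref{cor:fast}).

\subsection{Related work}
The only earlier proofs of Theorem~\ref{thm:balanced} that we know are the two in \cite{BIKY}.
One applies the min-max theorem of Frank and Jord\'an \cite{FJ1995} and then uncrosses its dual solution.
The other, which is the closest to ours, also chooses a maximum matching, joins the exposed vertices, and finishes by strong connectivity augmentation.
We borrow this outline.
There, however, the matching has to be {\em eligible} on the two unbalanced DM-components.
It is found by repeated rerouting along edge-disjoint paths in an auxiliary graph, and the optimal subpartition is recovered afterwards from the cuts given by Menger's theorem \cite[Sections~5 and~6]{BIKY}.
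Our simplification is to fix the dual solution first.
The only requirement left on the matching is then that it cover a given set of vertices, and no analysis of DM-components, disjoint paths, or cuts is needed.

The individual tools are classical.
Starting from a minimal degree vector and reading a subpartition off its tight sets is the method of Frank \cite{Frank1992} for edge-connectivity augmentation.
Appendix~B of \cite{BIKY} also uses such a vector, but only to maximize $\tau_G$.
The exchange that makes a matching cover prescribed vertices on both sides goes back to Mendelsohn and Dulmage \cite{MD1958}.
Lemma~\ref{lem:strong} below is the Eswaran--Tarjan theorem with prescribed degrees, a special case of a result in \cite{Frank1992}.
We prove it by swapping the heads of two edges, a standard device for degree sequences; see \cite{BF} for this operation and for degree-specified augmentation in general.
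What is new here is Lemma~\ref{lem:pairing}, which links these tools.

The paper \cite{BIKY} also treats the unbalanced case, with or without costs, by matroid intersection.
We do not reprove those algorithmic results, and we use one of them only in Corollary~\ref{cor:fast}.

\subsection{Organization}
Section~\ref{sec:prelim} proves the standard facts that we need.
Section~\ref{sec:proof} proves Theorems~\ref{thm:balanced} and~\ref{thm:unbalanced}, and Section~\ref{sec:algorithm} turns the proof into an algorithm.

\section{Preliminaries}\label{sec:prelim}
\subsection{Strong connectivity of directed graphs}
Directed graphs may have loops and parallel edges.
A strongly connected component is a {\em sink} if no edge leaves it, and a {\em source} if no edge enters it.

\begin{lemma}\label{lem:strong}
  Let $a_1, \ldots, a_r$ and $b_1, \ldots, b_r$ be lists of vertices of a directed graph $D$, with repetitions allowed.
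  Suppose that each nonempty vertex set with no leaving edge contains some $a_i$, and each one with no entering edge contains some $b_i$.
  Then the second list can be reordered so that $D' := D + \{a_1b_1, \ldots, a_rb_r\}$ is strongly connected.
\end{lemma}

\begin{proof}
Choose the order that maximizes the number of pairs $(v, w)$ such that $v$ reaches $w$ in $D'$.
If $D'$ is not strongly connected, it has a sink $C$ and a source $C' \neq C$.
By hypothesis $C$ contains some $a_i$, and hence $b_i$.
Likewise $C'$ contains some $b_j$, and hence $a_j$.
Take a $b_i$--$a_i$ path in $C$ and a $b_j$--$a_j$ path in $C'$; neither uses $a_ib_i$ or $a_jb_j$.

Now swap $b_i$ and $b_j$ in the list.
The two paths and the new edges $a_ib_j$ and $a_jb_i$ form a directed cycle through $a_i, b_i, a_j, b_j$.
So every vertex still reaches all that it reached before, and in addition $a_i$ reaches $b_j$.
This contradicts the choice of the order.
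\end{proof}

\subsection{DM-irreducibility and weak duality}\label{sec:weak}
We recall the definition of the DM-decomposition (see \cite[Section~2.2]{Murota2000}).
Take a maximal chain $X_0 \subsetneq \cdots \subsetneq X_k$ of minimizers of $f(X) := |\Gamma_G(X)| - |X|$ over $X \subseteq V^+$.
The components are the nonempty differences of consecutive sets in the sequence
\[\emptyset,\quad X_0 \cup \Gamma_G(X_0),\quad \ldots,\quad X_k \cup \Gamma_G(X_k),\quad V.\]
They depend neither on the chain nor on which side is called $V^+$.
Thus $G$ is DM-irreducible exactly when $X \cup \Gamma_G(X) \in \{\emptyset, V\}$ for every minimizer $X$.

For $n \geq 2$, this is equivalent to the familiar condition
\begin{equation}\label{eq:hall}
  |\Gamma_G(X)| \geq |X| + 1 \quad \text{for every nonempty } X \subseteq V^+ \text{ with } |X| < n.
\end{equation}
Indeed, if $G$ is DM-irreducible, then a nonempty minimizer $X$ has $n = |\Gamma_G(X)| \leq |X|$, since $f(X) \leq f(\emptyset) = 0$.
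So $\min f = 0$, and \eqref{eq:hall} follows.
Conversely, under \eqref{eq:hall} a nonempty minimizer must be $V^+$ with $|V^+| = n$, and then \eqref{eq:hall} for a set of size $n - 1$ gives $\Gamma_G(V^+) = V^-$.
In a balanced graph, the two sides may be interchanged in \eqref{eq:hall}.

Suppose that $n \geq 2$ and $G + F$ is DM-irreducible, and let $\cX$ be a subpartition allowed in Theorem~\ref{thm:balanced} or~\ref{thm:unbalanced}.
By \eqref{eq:hall} for $G + F$, each $X \in \cX$ is incident to at least $p(X)$ edges of $F$.
No edge is incident to two members of $\cX$, so
\begin{equation}\label{eq:weak}
  \opt(G) \geq \tau_G(\cX).
\end{equation}

\section{Proof of the Min-Max Duality}\label{sec:proof}
\subsection{Minimal budgets}
A {\em budget} on a side $U$ is a function $x \colon U \to \ZZ_{\geq 0}$ such that
\[x(X) := \sum_{v \in X} x(v) \geq p(X) \quad \text{for every nonempty } X \subseteq U,\]
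including $X = U$.
The constant $2$ is a budget.
A budget is {\em minimal} if lowering any one value by $1$ destroys this property.
A nonempty set $X$ is {\em tight} if $x(X) = p(X)$.

\begin{lemma}\label{lem:budget}
  If $x$ is a minimal budget on $U$, then $x(U) = \tau_G(\cX)$ for some subpartition $\cX$ of $U$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be intersecting tight sets.
Since $|\Gamma_G(\cdot)|$ is submodular,
\[x(X \cup Y) + x(X \cap Y) = p(X) + p(Y) \leq p(X \cup Y) + p(X \cap Y),\]
so $X \cup Y$ is tight.
Hence the maximal tight sets form a subpartition $\cX$.
By minimality, every $v$ with $x(v) > 0$ lies in a tight set.
Therefore $x(U) = \sum_{X \in \cX} x(X) = \tau_G(\cX)$.
\end{proof}

\subsection{Choice of the matching}
A {\em pairing} is a set $L \subseteq V^+ \times V^-$ of disjoint pairs that covers $V^+$; the pairs need not be edges of $G$.
Let $L(X)$ be the set of partners of the vertices in $X$.
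A nonempty subset $X$ of one side is {\em closed} if $\Gamma_G(X) \subseteq L(X)$.
For an edge set $N$, let $d_N(v)$ be the number of its edges at $v$.

\begin{lemma}\label{lem:pairing}
  Let $x \colon V \to \ZZ_{\geq 0}$ be a budget on each side.
  Then there is a pairing $L$ such that, for $N := L \setminus E$, the function $y := x - d_N$ is nonnegative and satisfies $y(X) \geq 1$ for every closed set $X$.
\end{lemma}

\begin{proof}
Among the maximum matchings of $G$, let $M$ be one that covers as many zeros of $x$ as possible.
For a vertex $u$ exposed by $M$, on either side, let $R(u)$ consist of the ends of the $M$-alternating paths of even length starting at $u$.
Then $u$ is the only exposed vertex in $R(u)$.
As there is no augmenting path, $M$ matches every neighbor of $R(u)$ to a vertex of $R(u) \setminus \{u\}$.
Hence
\begin{equation}\label{eq:two}
  x(R(u)) \geq p(R(u)) \geq 2.
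\end{equation}
In particular $x(v) > 0$ for some $v \in R(u)$.
If $x(u)$ were $0$, then switching $M$ along the $u$--$v$ path would expose $v$ in place of $u$, contrary to the choice of $M$.
So $x(u) \geq 1$ for every exposed $u$.

Extend $M$ arbitrarily to a pairing $L$.
Exposed vertices are nonadjacent, so $N = L \setminus M$, and thus $y \geq 0$.
Let $X$ be closed.
If $X$ contains no exposed vertex, then $y(X) = x(X) \geq p(X) \geq 1$, because $|\Gamma_G(X)| \leq |X|$.
If $X$ contains an exposed vertex $u$, then $R(u) \subseteq X$, because an edge of $G$ followed by an edge of $M$ leads from $X$ back into $X$.
Now \eqref{eq:two} gives $y(X) \geq x(R(u)) - d_N(u) \geq 1$.
\end{proof}

\subsection{The balanced case (Theorem~\ref{thm:balanced})}\label{sec:balanced}
By \eqref{eq:weak}, it suffices to find a proper subpartition of value at least $\opt(G)$.
If $G$ is DM-irreducible, the empty family will do, so assume that it is not.

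Take a minimal budget on each side, and let $k$ be the larger of the two totals.
By symmetry, we may assume that $k$ is the total on $V^+$.
Raise the budget on $V^-$ arbitrarily until its total is also $k$, and let $L$, $N$, and $y$ be given by Lemma~\ref{lem:pairing}.
Write $L = \{u_1w_1, \ldots, u_nw_n\}$ with $u_i \in V^+$.
Let $D$ be the directed graph on $\{1, \ldots, n\}$ that has an edge $ij$ whenever $u_iw_j \in E$.

A nonempty set $I$ has no leaving edge in $D$ exactly when $\{\, u_i \mid i \in I \,\}$ is closed, and no entering edge exactly when $\{\, w_i \mid i \in I \,\}$ is closed.
So Lemma~\ref{lem:strong} applies to the two lists in which each $i$ occurs $y(u_i)$ times and $y(w_i)$ times, respectively.
It makes $D$ strongly connected with $k - |N|$ new edges.
Obtain $H$ from $G$ by adding $N$ and, for each new edge $ij$, the edge $u_iw_j$ if it is not yet present.
For every nonempty $X \subsetneq V^+$, the set $\Gamma_H(X)$ contains $L(X)$ and, by strong connectivity, one more vertex.
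Thus $H$ satisfies \eqref{eq:hall}, and $\opt(G) \leq k$.

By Lemma~\ref{lem:budget}, $k = \tau_G(\cX)$ for a subpartition $\cX$ of $V^+$, and we are done unless $\cX = \{V^+\}$.
In that case $k = p(V^+) = z + 1$, where $z$ is the number of isolated vertices in $V^-$.
If $z \geq 1$, these vertices, taken as singletons, form a subpartition of value $2z \geq k$, which is proper since $n \geq 2$.
If $z = 0$, any set $X$ violating \eqref{eq:hall} gives a proper subpartition $\{X\}$ of value at least $1 = k$. \qed

\subsection{The unbalanced case (Theorem~\ref{thm:unbalanced})}\label{sec:unbalanced}
If $V^+ = \emptyset$, both quantities are $0$, so assume that $V^+ \neq \emptyset$ and hence $n \geq 2$.
Let $x$ be a minimal budget on $V^+$ and the constant $2$ on $V^-$, and apply Lemma~\ref{lem:pairing}.
Some $w \in V^-$ is not covered by $L$.
Obtain $H$ from $G$ by adding $N$ and joining $w$ to every $u \in V^+$ with $y(u) \geq 1$.
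This takes at most $x(V^+)$ edges.

For every nonempty $X \subseteq V^+$, the set $\Gamma_H(X)$ contains $L(X)$ and one more vertex: $w$ if $X$ is closed, and a vertex of $\Gamma_G(X) \setminus L(X)$ otherwise.
So $H$ satisfies \eqref{eq:hall}, and $\opt(G) \leq x(V^+)$.
Lemma~\ref{lem:budget} and \eqref{eq:weak} complete the proof. \qed

\section{Algorithm}\label{sec:algorithm}
\subsection{Algorithm description}
The case $n \leq 1$ is trivial.
For $n \geq 2$, we follow the proof.
\begin{description}
  \setlength{\itemsep}{.5mm}
\item[Step 1.]
  Compute a minimal budget $x$ on each side.
\item[Step 2.]
  Find a maximum matching $M$ that covers the zeros of $x$.
  Extend it to a pairing $L$, and put $N := L \setminus M$ and $y := x - d_N$.
\item[Step 3.]
  If $G$ is unbalanced, return the edges added in Section~\ref{sec:unbalanced}.
  Otherwise, find a smallest set of edges making $D$ strongly connected, and return the corresponding edges $u_iw_j$ together with $N$.
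\end{description}
The proof of Lemma~\ref{lem:pairing} works for every matching $M$ as in Step~2, and the unbalanced case uses the budget on $V^-$ only through that lemma.
So the output makes $G$ DM-irreducible.
It has at most $x(V^+) = \opt(G)$ edges if $G$ is unbalanced, and at most $k = \opt(G)$ edges if $G$ is balanced and not DM-irreducible.
If $G$ is balanced and DM-irreducible, then \eqref{eq:hall} and Hall's theorem show that $N = \emptyset$ and $D$ is strongly connected, so the output is empty.

\subsection{Running time analysis (Theorem~\ref{thm:algorithm})}
For Step~1 on a side $U$, start with $x \equiv 2$ and lower the values one unit at a time.
Let $G_x$ be $G$ with $x(v)$ new leaves attached to each $v \in U$.
Then $x$ is a budget if and only if every nonempty $X \subseteq U$ has more than $|X|$ neighbors in $G_x$.
We maintain a matching of $G_x$ that covers $U$, initially made of leaf edges.

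To test whether $x(v) > 0$ can be lowered, delete one leaf at $v$, and then add a twin $v'$ with the same neighbors as $v$.
The subsets of $U \cup \{v'\}$ that violate Hall's condition in the resulting graph are precisely the sets $X \cup \{v'\}$ with $X$ tight for $x$ and $v \in X$.
Hence $x(v)$ can be lowered if and only if some matching covers $U \cup \{v'\}$.
The current matching misses at most two vertices of this set, so at most two searches for an augmenting path settle the question.
On success we lower $x(v)$ and discard $v'$; on failure we undo the changes.

Each search stays within one connected component, which has ${\rm O}(m)$ edges.
A tight set remains tight when other values are lowered, so a failed test need not be repeated.
Thus each vertex is tested at most twice, and Step~1 takes ${\rm O}(nm)$ time.

In Step~2, a maximum matching is found by augmenting paths in ${\rm O}(nm)$ time.
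Each exposed zero of $x$ is then removed in ${\rm O}(m)$ time by the switch in the proof of Lemma~\ref{lem:pairing}.
Step~3 takes ${\rm O}(n + m)$ time, because a smallest set of edges making a directed graph strongly connected can be found in linear time (\cite{ET1976}, with the correction in \cite{Raghavan}). \qed

\subsection{A faster implementation for balanced graphs}
This last observation is not used above.
It relies on \cite[Theorem~1.3]{BIKY}, which states that an unbalanced instance with $\ell = |V^+| < |V^-| = n$ can be solved in ${\rm O}(n + m\sqrt{\ell}\log \ell)$ time.

\begin{corollary}\label{cor:fast}
  For balanced graphs, Problem {\rm (DMI)} can be solved in ${\rm O}(n + m\sqrt{n}\log n)$ time.
\end{corollary}

\begin{proof}
For Step~1 on a side $U$, add an isolated vertex to the other side and solve the resulting unbalanced instance.
This does not change $p$ on the subsets of $U$.
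By \eqref{eq:hall}, the degrees of the added edges form a budget on $U$.
By Theorem~\ref{thm:unbalanced}, its total is the value of a subpartition of $U$, which is a lower bound on the total of every budget.
So this budget is minimal.

For Step~2, the zeros of $x$ on either side satisfy Hall's condition, since $p(X) \leq x(X) = 0$ for each nonempty set $X$ of them.
The Hopcroft--Karp algorithm \cite{HK1973} finds two matchings, one covering the zeros in $V^+$ and one covering those in $V^-$, in ${\rm O}(n + m\sqrt{n})$ time.
Their union contains a matching that covers all the zeros \cite{MD1958}; it is found in linear time by keeping one of the two matchings on each path or cycle of the union.
A third run of the algorithm augments it to a maximum matching without exposing any covered vertex.
Step~3 is unchanged.
\end{proof}

\end{document}
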